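\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\str}[1]{\mathfrak{#1}}
\newcommand{\Datalog}{\ensuremath{\texttt{Datalog}(\neg)}}
\newcommand{\Goal}{\mathrm{Goal}}
\renewcommand{\phi}{\varphi}

\title{Extension Preservation and Quantifier Alternation:\\ A Short Proof by Rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dawar and Sankaran proved that no fixed number of quantifier alternations suffices for the first-order properties of finite structures that are closed under extensions, even those definable in Datalog with negation. We give a short, self-contained proof of their theorem. It replaces linear orders by cyclic orders, so that the lower bound follows from one induction on formulas, whose step rotates the children of a node in a tree. The proof uses the same vocabulary at every level.
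\end{abstract}

\section{Introduction}

By the {\L}o\'s-Tarski theorem, a first-order sentence preserved under extensions has an existential equivalent. Tait~\cite{tait} showed that this is no longer so when only finite structures are considered. Gurevich~\cite{gurevich} presented another counterexample, and Chen and Flum~\cite{CF} obtained one among finite graphs. Rosen and Weinstein~\cite{RW} noticed that the first two examples can be written in \Datalog, a language that defines only extension-closed properties. They asked whether the first-order properties definable in \Datalog{} all lie in one level of the alternation hierarchy. Dawar and Sankaran~\cite{DS} showed that they do not: for every $n$, some such property is $\Sigma_{2n+1}$ but not $\Pi_{2n+1}$.

Their proof nests Tait's example inside itself. The separating structures are long linearly ordered sequences of blocks, and differ in one exceptional block. Since that block sits at a definite position, which a formula might try to locate, one has to show that positions in a long sequence are hard to tell apart. This takes most of the work in~\cite{DS}: Ehrenfeucht-Fra\"iss\'e games, composition lemmas for ordered sums, a comparison of sums of different lengths, and separate base cases for successor structures.

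We avoid all of this by arranging the blocks around a circle. A Datalog program can still inspect every block, by walking once around the circle. But now all placements of the exceptional block give \emph{isomorphic} structures. We may therefore choose its place after seeing the witnesses of an existential quantifier block, and simply put it where there are none.

The other ingredients are known. A partial successor relation policed by universal axioms comes from Tait's example (see~\cite[Section~3]{CF}), and nesting that device is the idea of~\cite{DS}. Simulating a universal quantifier by a walk along a successor relation is standard (see~\cite{BG}). Without their cyclic orders, our structures are AND/OR trees of the kind used by Chandra and Harel~\cite{CH} for the alternation hierarchy and by Kolaitis~\cite{kolaitis} for stratified programs. The contribution here is the use of cyclic orders, which give Datalog its successor relation while leaving the trees enough symmetry. The proof does not depend on any result from these papers.

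Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:sentences} defines the sentences and their programs, and Section~\ref{sec:proof} proves the theorem. Section~\ref{sec:conclusion} records two refinements, which answer questions raised in~\cite{DS}.

\section{Preliminaries}\label{sec:prelim}

Structures are finite, non-empty and relational, and equivalence always means equivalence over such structures. An \emph{extension} of $\str A$ is a structure having $\str A$ as an induced substructure.

Let $\Sigma_{0,k}=\Pi_{0,k}$ be the set of quantifier-free formulas. A $\Sigma_{m+1,k}$ formula has the form $\exists\bar y\,\chi$, where $\bar y$ consists of at most $k$ variables and $\chi$ is $\Pi_{m,k}$. The class $\Pi_{m+1,k}$ is defined dually. Put $\Sigma_m=\bigcup_k\Sigma_{m,k}$ and $\Pi_m=\bigcup_k\Pi_{m,k}$. We identify a formula with its prenex forms, so the negation of a $\Pi_{m,k}$ formula is $\Sigma_{m,k}$.

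A \Datalog{} program is a finite set of rules $H\leftarrow L_1,\dots,L_r$. Here $H$ is an atom formed with an auxiliary relation symbol. Each $L_i$ is either such an atom, or a possibly negated atom formed with an input relation symbol or with equality. The auxiliary symbols denote the least relations closed under the rules, and the program \emph{accepts} a structure if the nullary atom $\Goal$ is derived. A derivation in $\str A$ remains a derivation in every extension of $\str A$. Hence the class accepted by a program is closed under extensions.

\section{The Extension-Closed Sentences}\label{sec:sentences}

\subsection{First-Order Definitions}

The vocabulary is $\tau=\{P,E,S,C\}$, with $P$ unary, $E$ and $S$ binary, and $C$ ternary. We call $x$ a \emph{child} of $p$ if $E(p,x)$. Think of the children of $p$ as lying on a circle. Then $S(x,y)$ means that $y$ is next after $x$, and $C(z,x,y)$ means that, starting from $z$, one meets $x$ before $y$. Let $\theta$ be the universal closure of the conjunction of
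\begin{gather}
\neg C(z,x,x),\label{ax:irr}\\
C(z,u,v)\land C(z,v,w)\to C(z,u,w),\label{ax:trans}\\
E(p,x)\land E(p,y)\land E(p,z)\land S(x,y)\land x\ne z\land y\ne z\to C(z,x,y).\label{ax:succ}
\end{gather}
For a formula $\phi$ with one free variable, define
\begin{align*}
\Diamond\phi(p)&:=\exists x\,\big(E(p,x)\land\phi(x)\big),\\
\Box\phi(p)&:=\exists x\,E(p,x)\;\land\;\forall x\,\Big(E(p,x)\to\exists y\,\big(E(p,y)\land S(x,y)\land\phi(y)\big)\Big).
\end{align*}
Let $\phi_0(x):=P(x)$. For $m\ge1$, let $\phi_m:=\Diamond\phi_{m-1}$ if $m$ is odd and $\phi_m:=\Box\phi_{m-1}$ if $m$ is even. For odd $m$, our sentence is
\[
\Phi_m:=\neg\theta\;\lor\;\exists p\,\phi_m(p).
\]
The operator $\Diamond$ takes $\Pi_j$ formulas to $\Sigma_{j+1}$ formulas, and for $j\ge1$ the operator $\Box$ takes $\Sigma_j$ formulas to $\Pi_{j+1}$ formulas. So $\phi_m$ is $\Sigma_m$ for odd $m$. As $\neg\theta$ is existential, $\Phi_m$ is a $\Sigma_m$ sentence.

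\subsection{Datalog Definitions}

A \emph{cycle below $p$} is a sequence $x_0,\dots,x_\ell$ of children of $p$ such that $\ell\ge1$, $x_\ell=x_0$, and $S(x_i,x_{i+1})$ holds for all $i<\ell$.

\begin{lemma}\label{lem:cycle}
In a finite model of $\theta$, every cycle below $p$ contains all children of $p$. Moreover, $\Box\phi(p)$ holds if and only if there is a cycle below $p$ whose elements all satisfy $\phi$.
\end{lemma}

\begin{proof}
If a cycle misses a child $z$, then~\eqref{ax:succ} gives $C(z,x_i,x_{i+1})$ for all $i<\ell$. Then~\eqref{ax:trans} gives $C(z,x_0,x_0)$, contrary to~\eqref{ax:irr}.

Suppose that $\Box\phi(p)$ holds. Starting from any child of $p$, we can keep following $S$ to children of $p$ that satisfy $\phi$. By finiteness some element recurs, which yields the required cycle. Conversely, given such a cycle, every child $x$ of $p$ lies on it, and the next element of the cycle serves as $y$.
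\end{proof}

\begin{lemma}\label{lem:datalog}
For every odd $m$, the sentence $\Phi_m$ is equivalent to a \Datalog{} program.
\end{lemma}

\begin{proof}
Take the rule $G_0(x)\leftarrow P(x)$ and, for $1\le j\le m$, the rules
\begin{align*}
G_j(p)&\leftarrow E(p,x),\ G_{j-1}(x) &&(j\text{ odd}),\\[4pt]
W_j(p,x,y)&\leftarrow E(p,y),\ S(x,y),\ G_{j-1}(y) &&(j\text{ even}),\\
W_j(p,x,z)&\leftarrow W_j(p,x,y),\ W_j(p,y,z) &&(j\text{ even}),\\
G_j(p)&\leftarrow W_j(p,x,x) &&(j\text{ even}).
\end{align*}
For even $j\ge 2$, the atom $G_j(p)$ is derived exactly when some cycle below $p$ lies within $G_{j-1}$. By Lemma~\ref{lem:cycle} and induction, $G_j$ agrees with $\phi_j$ on every model of $\theta$. Add the rule $\Goal\leftarrow G_m(p)$. Finally, write the quantifier-free part of $\neg\theta$ in disjunctive normal form, and add a rule $\Goal\leftarrow D$ for each disjunct $D$. The program accepts every structure in which $\theta$ fails, and it accepts a model of $\theta$ exactly when $\exists p\,\phi_m(p)$ holds there.
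\end{proof}

The only recursion in this program is the transitive closure computed by $W_j$. So, like the sentences of~\cite{DS}, $\Phi_m$ is also expressible in existential transitive closure logic.

\section{Proof of the Main Result}\label{sec:proof}

We can now state the theorem of Dawar and Sankaran~\cite[Theorem~4.1]{DS} for our sentences, and deduce it from the two lemmas proved in this section.

\begin{theorem}\label{thm:main}
Let $n\ge0$ and $m=2n+1$. Over finite structures, the $\Sigma_m$ sentence $\Phi_m$ is preserved under extensions and equivalent to a \Datalog{} program, but it has no $\Pi_m$ equivalent.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:datalog} provides the program, and with it preservation under extensions. If $\Phi_m$ had a $\Pi_m$ equivalent, then $\neg\Phi_m$ would be equivalent to a $\Sigma_{m,k}$ sentence $\psi$ for some $k\ge1$. For this $k$, take the trees $\str A_m$ and $\str B_m$ constructed below. By Lemma~\ref{lem:truth}, $\psi$ is true in $\str A_m$ and false in $\str B_m$. This contradicts Lemma~\ref{lem:swap}, applied with $v$ the root of $\str A_m$.
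\end{proof}

\subsection{Construction of the Trees}

A \emph{cyclic tree} is a finite rooted tree with some marked leaves, in which the children of each inner node are arranged around a circle. We regard it as a $\tau$-structure. The set $P$ consists of the marked leaves, and $E$ relates each node to its children. The atom $S(x,y)$ holds if $y$ is the next sibling clockwise from $x$. The atom $C(z,x,y)$ holds if $z,x,y$ are distinct siblings that occur in this clockwise order. Every cyclic tree satisfies $\theta$, because $C(z,\cdot,\cdot)$ is the strict linear order in which the other siblings are met on going clockwise from $z$.

Write $[\str T_1,\dots,\str T_q]$ for the cyclic tree whose root carries the subtrees $\str T_1,\dots,\str T_q$ in clockwise order. A circle has no first position, so
\begin{equation}\label{eq:rotate}
[\str T_1,\str T_2,\dots,\str T_q]\;\cong\;[\str T_2,\dots,\str T_q,\str T_1].
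\end{equation}

Fix $k\ge1$ and any $q>k$. Let $\str A_0$ be a single marked node and $\str B_0$ a single unmarked node. With $q$ entries in each bracket, put
\[
\str A_{m+1}:=[\str B_m,\str B_m,\dots,\str B_m],\qquad
\str B_{m+1}:=[\str A_m,\str B_m,\dots,\str B_m].
\]

\begin{lemma}\label{lem:truth}
For odd $m$, the sentence $\Phi_m$ is false in $\str A_m$ and true in $\str B_m$.
\end{lemma}

\begin{proof}
In a cyclic tree, $\Diamond\phi$ holds at a node exactly when some child satisfies $\phi$, and $\Box\phi$ holds exactly when there are children and all of them satisfy $\phi$. By induction on $j$, it follows that $\phi_j$ holds at the root of a copy of $\str A_j$ exactly when $j$ is even, and at the root of a copy of $\str B_j$ exactly when $j$ is odd. Thus $\str B_m\models\Phi_m$. In $\str A_m$ the root fails $\phi_m$. So does every other node, since a node satisfying $\phi_m$ has a descendant $m$ levels below it. As $\str A_m\models\theta$, the sentence $\Phi_m$ is false in $\str A_m$.
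\end{proof}

\subsection{The Rotation Argument}

The \emph{subtree at $v$} consists of $v$ and all its descendants. When it is replaced by another cyclic tree, the new root takes the place of $v$ among its siblings, and the relations among the nodes outside the subtree do not change. Isomorphic replacements give isomorphic results, by a map that fixes all these outside nodes.

\begin{lemma}\label{lem:swap}
Let $m\ge0$, let $\str X$ be a cyclic tree whose subtree at $v$ is a copy of $\str A_m$, and let $\str Y$ result from replacing that subtree by $\str B_m$. Then, for every $\Sigma_{m,k}$ formula $\psi(\bar x)$ and every tuple $\bar a$ of nodes outside that subtree,
\[
\str X\models\psi(\bar a)\quad\Longrightarrow\quad\str Y\models\psi(\bar a).
\]
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$, the formula $\psi$ is quantifier-free, and $\bar a$ satisfies the same atoms in both trees.

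For the step from $m$ to $m+1$, write $\psi=\exists\bar y\,\chi(\bar x,\bar y)$ with $\chi$ in $\Pi_{m,k}$, and choose a tuple $\bar b$ of at most $k$ nodes such that $\str X\models\chi(\bar a,\bar b)$. The subtree at $v$ is $[\str B_m,\dots,\str B_m]$. Since $q>k$, one of these copies of $\str B_m$ contains no node of $\bar b$. It contains no node of $\bar a$ either. Replace this copy by $\str A_m$, and call the resulting tree $\str Z$.

Now $\str X$ results from $\str Z$ by replacing a copy of $\str A_m$ by $\str B_m$, away from $\bar a$ and $\bar b$. If the $\Sigma_{m,k}$ formula $\neg\chi(\bar a,\bar b)$ were true in $\str Z$, the induction hypothesis would make it true in $\str X$. Hence $\str Z\models\chi(\bar a,\bar b)$, and so $\str Z\models\psi(\bar a)$.

The subtree of $\str Z$ at $v$ is $[\str B_m,\dots,\str A_m,\dots,\str B_m]$, which by~\eqref{eq:rotate} is isomorphic to $\str B_{m+1}$. So there is an isomorphism from $\str Z$ to $\str Y$ that fixes $\bar a$, and $\str Y\models\psi(\bar a)$.
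\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding Remarks}\label{sec:conclusion}

The vocabularies of~\cite{DS} grow with $n$, and that paper asks whether a single vocabulary suffices. Theorem~\ref{thm:main} shows that one does. Their symbols are at most binary, and ours can be made so too.

\begin{proposition}
Theorem~\ref{thm:main} also holds over a vocabulary of one unary and three binary symbols.
\end{proposition}

\begin{proof}
Replace the symbol $C$ by a binary symbol $T$, and read $C(z,x,y)$ as the quantifier-free formula ``at least two of $T(z,x)$, $T(x,y)$, $T(y,z)$ hold''. Section~\ref{sec:sentences} is unaffected. In the trees take $q=2k+1$, and let $T(x,y)$ hold if $y$ is a sibling between $1$ and $k$ steps clockwise from $x$. Then $T$ relates only distinct siblings, and relates each such pair in exactly one direction. So two of the three atoms can hold only if $z,x,y$ are distinct siblings. If these occur in clockwise order, the three arcs between them have total length $2k+1$. At most one arc is then longer than $k$, and at least two atoms hold. If they occur in the opposite order, at least two of the reversed atoms hold, and so at most one of the original atoms does. Thus $C$ keeps its meaning in the trees. Since $T$ is invariant under rotation, Section~\ref{sec:proof} applies unchanged.
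\end{proof}

Dawar and Sankaran also ask whether, for even $m>2$, every extension-closed $\Sigma_m$ property is $\Pi_m$. The same trees give a negative answer.

\begin{proposition}
For every even $m\ge4$, some $\Sigma_m$ sentence is equivalent to a \Datalog{} program but to no $\Pi_m$ sentence.
\end{proposition}

\begin{proof}
Let $\alpha:=\Box^m\top$ and $\beta:=(\Diamond\Box)^{m/2}\neg P$, and consider the sentence
\[
\Psi:=\neg\theta\lor\exists p\,\big(\alpha(p)\land\beta(p)\big).
\]
The rules for $\Diamond$ and $\Box$ in Lemma~\ref{lem:datalog}, started from $\top$ and from $\neg P$, give a program for $\Psi$. In both $\str A_m$ and $\str B_m$, the formula $\alpha$ holds at the root and nowhere else. As in Lemma~\ref{lem:truth}, $\beta$ holds at the root of $\str B_m$ and fails at the root of $\str A_m$. So Lemma~\ref{lem:swap} rules out a $\Pi_m$ equivalent.

It remains to put $\Psi$ in $\Sigma_m$ form. Let $\blacksquare\phi(p):=\forall x\,(E(p,x)\to\phi(x))$. By Lemma~\ref{lem:cycle}, $\Box\phi$ is equivalent to $\Box\top\land\blacksquare\phi$ on models of $\theta$. On these models $\alpha$ is therefore equivalent to the $\Pi_2$ formula $\bigwedge_{j<m}\blacksquare^j\Box\top$. Where this formula holds, $\Box\top$ holds at every element reached by fewer than $m$ steps along $E$, so $\beta$ agrees with the $\Sigma_m$ formula $(\Diamond\blacksquare)^{m/2}\neg P$. Since $\Pi_2\subseteq\Sigma_m$, these two substitutions turn $\Psi$ into an equivalent $\Sigma_m$ sentence.
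\end{proof}

The separating structures in~\cite{DS} are linearly ordered, so the argument there also gives a lower bound within the class of ordered structures. That is not part of the theorem, and our argument, which relies on symmetry, does not give it. We have also not treated the question in~\cite{DS} of whether the theorem holds for finite graphs.

\end{document}
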